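\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\stHom}{${}^*$-homomorphism}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\spec}{sp}
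\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\sr}{sr}

\title[The Global Glimm Problem and finite real rank]{The Global Glimm Problem for C*-algebras of finite real rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a unital \ca{} of finite real rank without finite-dimensional representations contains a full square-zero element and, more generally, a full image of the cone over every matrix algebra.
Such results were known for real rank zero and for stable rank one.
We also show that a nowhere scattered \ca{} has the Global Glimm Property if each of its hereditary subalgebras has finite real rank.
If the real rank is replaced by a smaller invariant, the fullness rank, then this condition becomes necessary as well.

As an application, we prove that a $\sigma$-unital, weakly purely infinite \ca{} is stable if and only if it is soft, and that a weakly purely infinite \ca{} is purely infinite if and only if it has an abundance of soft elements.
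Exactness is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

By a lemma of Glimm, every irreducible representation of dimension at least two is nonzero on some square-zero element.
The \emph{Global Glimm Problem} is about finding one square-zero element that serves all irreducible representations at once.
In its unital form, it asks whether a unital \ca{} without finite-dimensional representations contains a full square-zero element.
In its hereditary form, it asks whether every nowhere scattered \ca{} has the \emph{Global Glimm Property} of Kirchberg and R{\o}rdam \cite{KirRor02}.
We refer to \cite{ThiVil23, Vil25} for the history.

The known positive answers in terms of noncommutative dimension concern the lowest values of the real and the stable rank.
Elliott and R{\o}rdam \cite{EllRor06} treated real rank zero, and Antoine, Perera, Robert and Thiel \cite{AntPerRobThi22} treated stable rank one;
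see also \cite{ThiVil23}.
These proofs rest on a rich supply of projections in the first case, and on cancellation and Riesz interpolation in the Cuntz semigroup in the second.
Neither tool is available at higher rank.
Positive answers are also known for finite-dimensional, Hausdorff primitive ideal spaces \cite{BlaKir04}, for topological dimension zero \cite{NgThiVil26}, for separable algebras of finite nuclear dimension \cite{OAI26b}, and for exact, weakly purely infinite algebras \cite{OAI26a}.

In this paper, we solve the problem at every finite value of the real rank.
This includes all \ca{s} of finite stable rank.

\begin{thmIntro}[\ref{prp:Unital}]
\label{thmA}
Let $A$ be a unital \ca{} of finite real rank that has no nonzero, finite-dimensional representations.
Then for every full element $b\in A_+$ and every $k\geq 2$ there is a \stHom{} $C_0(0,1]\otimes M_k\to\overline{bAb}$ whose image is full in $A$.
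In particular, $A$ contains a full square-zero element.
\end{thmIntro}

\begin{thmIntro}[\ref{prp:GlimmRR}]
\label{thmB}
Let $A$ be a \ca{} such that $\overline{aAa}$ has finite real rank for every $a\in A_+$.
Then $A$ has the Global Glimm Property if and only if it is nowhere scattered.
\end{thmIntro}

No common bound for the ranks is needed in Theorem~\ref{thmB}.
Both results use the real rank only through the following invariant, which is at most $\rr(A)+1$.

\begin{dfnIntro}[\ref{dfn:fr}]
The \emph{fullness rank} of a \ca{} $A$ is the least $m$ with the following property:
If $a\in A_+$ does not vanish anywhere on a compact set $K$ of irreducible representations, then every $m$-tuple in $A$ can be approximated by tuples $(y_1,\ldots,y_m)$ such that $y_1a,\ldots,y_ma$ have no common zero in $K$.
\end{dfnIntro}

For this invariant, the sufficient condition is also necessary.
It is moreover tied to the \emph{soft} operators of Thiel and Vilalta \cite{ThiVil24Soft}, that is, the elements whose hereditary subalgebra has no nonzero unital quotient.
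They characterized the Global Glimm Property by an abundance of soft elements together with ideal-filteredness of the Cuntz semigroup.
We show that the latter can be relaxed to a version with $n$ colours, called \emph{$n$-filteredness};
see Definition~\ref{dfn:Filtered}.

\begin{thmIntro}[\ref{prp:CharGlimm}]
\label{thmD}
For a \ca{} $A$, the following are equivalent:
\begin{enumerate}
\item
$A$ has the Global Glimm Property.
\item
$A$ is nowhere scattered, and its hereditary subalgebras have finite fullness rank (equivalently: fullness rank at most two).
\item
$A$ has an abundance of soft elements and is $n$-filtered for some $n$.
\end{enumerate}
\end{thmIntro}

The relaxation matters because every weakly purely infinite \ca{} is $n$-filtered for some $n$.
Whether such algebras are purely infinite is the question that gave rise to the Global Glimm Property;
see \cite[Question~9.5]{KirRor02}.
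For exact algebras, it was recently answered in \cite{OAI26a}.
Without exactness, we obtain:

\begin{thmIntro}[\ref{prp:Stable}, \ref{prp:CharPI}]
\label{thmE}
Let $A$ be a weakly purely infinite \ca{}.
\begin{enumerate}
\item
If $A$ is $\sigma$-unital, then $A$ is stable if and only if $A$ is soft.
\item
$A$ is purely infinite if and only if it has an abundance of soft elements.
\item
$A$ is purely infinite if every unital corner of every quotient of $A$ has finite real rank.
This applies if no quotient of $A$ contains a nonzero projection.
\end{enumerate}
\end{thmIntro}

Statement~(1) extends \cite[Theorem~4.24]{KirRor00}, the stability theorem for purely infinite algebras that motivated the notion of softness.
We do not settle the question of Kirchberg and R{\o}rdam in full;
what remains is isolated in Question~\ref{qst:PI}.

Let us describe the idea behind Theorem~\ref{thmA}.
Finite rank says that \emph{long tuples} can be moved away from zero in all irreducible representations simultaneously.
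Near a representation whose image contains no compact operators, Glimm's lemma provides as many orthogonal copies of a positive element as we like, and restricting a \emph{single} element to these copies turns it into a long tuple.
Thus, single elements can be moved away from zero as well (Section~\ref{sec:Perturb}).
Applying this three times, we produce first a self-adjoint element that is nowhere scalar, then a full element that is strictly triangular with respect to it, and finally the desired cones (Section~\ref{sec:Nilpotent}).
General position arguments for this problem go back to \cite{BlaKir04}.
A passage from a perturbation lemma to a square-zero element in finitely many steps also appears in \cite{OAI26a}, where the perturbation comes from exactness and weak pure infiniteness.

\section{The fullness rank}

In this section, we fix our notation and define the fullness rank;
see Definition~\ref{dfn:fr}.
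We then bound it in terms of the real rank and the stable rank (Proposition~\ref{prp:Bounds}) and relate it to the radius of comparison (Proposition~\ref{prp:rc}).

\begin{pgr}
\label{pgr:Spectrum}
Let $A$ be a \ca{}.
We write $\tA$ for its minimal unitization, so that $\tA=A$ if $A$ is unital, and we set $\Her(a):=\overline{aAa}$ for $a\in A_+$.
We let $\Irr(A)$ denote the spectrum of $A$, which we view as an open subset of the compact space $\Irr(\tA)$.
Compact sets are not assumed to be Hausdorff or closed.
For $x_1,\ldots,x_n\in\tA$, set
\[
U(x_1,\ldots,x_n):=\big\{\pi\in\Irr(\tA) : \pi(x_j)\neq0\text{ for some } j\big\}.
\]
An element $x$ lies in the closed ideal generated by $y$ if and only if $U(x)\subseteq U(y)$.
We call $b\in\tA$ \emph{full} if it is full in $\tA$, that is, if $U(b)=\Irr(\tA)$.

The space $\Irr(A)$ is locally compact, the functions $\pi\mapsto\|\pi(x)\|$ are lower semicontinuous, and the sets $\{\pi:\|\pi(x)\|\geq\delta\}$ are compact for $\delta>0$;
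see \cite[Section~3.3]{Dix77}.
We will freely use the following consequences for a compact set $K$:
\begin{itemize}
\item
If $K\subseteq U(x)$, then $\|\pi(x)\|$ is bounded away from zero on $K$.
Hence, $K\subseteq U(x')$ for all $x'$ close to $x$, and $K\subseteq U((x^*x-\delta)_+)$ for small $\delta>0$.
\item
If no $\pi\in K$ vanishes on a given sub-\ca{} $B$, then there is $h\in B_+$ with $K\subseteq U(h)$.
\end{itemize}
\end{pgr}

\begin{pgr}
\label{pgr:Cu}
We write $[a]$ for the class of a positive element in the Cuntz semigroup, and $\infty[a]:=\sup_n n[a]$.
Given positive elements $a$ and $b$, we have $[a]\leq\infty[b]$ if and only if $a$ lies in the closed ideal generated by $b$.
If $[a]\leq[b]$ and $\delta>0$, then there is $v$ with $v^*v=(a-\delta)_+$ and $vv^*\in\Her(b)$, by \cite[Proposition~2.4]{Ror92}.
Further, there is a class $z$ such that
\begin{equation}
\label{eq:O5}
[(a-\delta)_+]+z\leq[b]\leq[a]+z.
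\end{equation}
This is a case of the property (O5);
see \cite[Lemma~7.1]{RorWin10}.

A \ca{} $A$ is \emph{nowhere scattered} if it has no nonzero, elementary ideal-quotients.
Equivalently, $\pi(A)$ contains no nonzero compact operator for every $\pi\in\Irr(A)$;
see \cite[Theorem~3.1]{ThiVil24NS}.
It has the \emph{Global Glimm Property} if for all $a\in A_+$, $\varepsilon>0$ and $k\geq2$ there is a \stHom{} $C_0(0,1]\otimes M_k\to\Her(a)$ whose image generates a closed ideal containing $(a-\varepsilon)_+$.
\end{pgr}

\begin{pgr}
A tuple $(x_1,\ldots,x_m)$ in $\tA$ is \emph{unimodular} if $\sum_j x_j^*x_j$ is invertible.
The \emph{stable rank} $\sr(A)$ is the least $m$ such that the unimodular tuples are dense in $\tA^m$;
see \cite{Rie83}.
The \emph{real rank} $\rr(A)$ is the least $m$ such that the unimodular tuples are dense in $(\tA_{\mathrm{sa}})^{m+1}$.
One has $\rr(A)\leq2\sr(A)-1$;
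see \cite[Proposition~1.2]{BroPed91}.
\end{pgr}

\begin{dfn}
\label{dfn:fr}
The \emph{fullness rank} $\fr(A)$ of a \ca{} $A$ is the least $m\geq1$ such that, for every $a\in A_+$ and every compact set $K\subseteq U(a)$, the set
\[
\big\{(y_1,\ldots,y_m)\in A^m : K\subseteq U(y_1a,\ldots,y_ma)\big\}
\]
is dense in $A^m$.
If there is no such $m$, we set $\fr(A):=\infty$.
\end{dfn}

\begin{prp}
\label{prp:Bounds}
Every \ca{} $A$ satisfies
\[
\fr(A)\leq\sr(A),\andSep \fr(A)\leq\rr(A)+1.
\]
\end{prp}
\begin{proof}
Let $a\in A_+$, let $K\subseteq U(a)$ be compact, let $y_1,\ldots,y_m\in A$, and let $\varepsilon>0$.
By functional calculus, there are positive contractions $d,e,f\in C^*(a)$ with
\[
K\subseteq U(d),\quad ed=d,\andSep fe=e.
\]

First, let $m=\sr(A)$.
Choose $x_j\in\tA$ with $\|x_j\|<\varepsilon$ such that $(y_j+x_j)_j$ is unimodular, and set $z_j:=y_j+x_je\in A$.
If $\pi(z_ja)=0$ for all $j$, then $\pi((y_j+x_j)d)=\pi(z_jd)=0$ for all $j$.
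This forces $\pi(d)=0$, and so $\pi\notin K$.

Next, let $m=\rr(A)+1$.
Set $h_j:=y_je+ey_j^*$, and choose self-adjoint $x_j\in\tA$ with $\|x_j\|<\varepsilon$ such that $(h_j+x_j)_j$ is unimodular.
Set
\[
z_j:=y_j+(1-\tfrac12e)x_jf\in A.
\]
Then $\|z_j-y_j\|<\varepsilon$, and
\[
(z_je+ez_j^*)d=(h_j+x_je+ex_j-ex_je)d=(h_j+x_j)d.
\]
If $\pi(z_ja)=0$ for all $j$, then $\pi$ vanishes on each $z_je$ and on its adjoint.
As before, we get $\pi(d)=0$, and so $\pi\notin K$.
\end{proof}

A unital \ca{} $A$ has \emph{finite radius of comparison} if there is $r\in\NN$ such that elements $x,y\in\Cu(A)$ satisfy $x\leq y$ whenever $\lambda(x)+r\lambda([1])\leq\lambda(y)$ for all functionals $\lambda\colon\Cu(A)\to[0,\infty]$;
see \cite{BlaRobTikTomWin12}.
The next observation provides more algebras to which our results apply.

\begin{prp}
\label{prp:rc}
A unital \ca{} has finite stable rank if it has finite radius of comparison and no nonzero, properly infinite quotient.
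\end{prp}
\begin{proof}
Let $r$ be as above, let $y\in A^{r+2}$ be a column, and let $\eta>0$.
Set $s:=(\eta^2-yy^*)_+\in M_{r+2}(A)$.
Since $\eta^2\leq s+yy^*$, we have $(r+2)[1]\leq[s]+[1]$.
A quotient in which $s$ vanishes is therefore properly infinite, and so $s$ is full.
It follows that $(r+1)\lambda([1])\leq\lambda([s])$ for every functional $\lambda$, whether or not $\lambda([1])$ is finite.
Thus $[1]\leq[s]$, and we obtain a column $v\in A^{r+2}$ with $v^*v=1$ and $vv^*\in\Her(s)$.
Then $\|v^*y\|\leq\eta$.
Hence, $v^*(y+2\eta v)$ is invertible, and $y+2\eta v$ is unimodular.
\end{proof}

\section{Perturbing to full elements}
\label{sec:Perturb}

In this section, we pass from perturbations of tuples to perturbations of single elements.
The local statement is Lemma~\ref{prp:Local}, and Proposition~\ref{prp:Patch} is its global form.

\begin{dfn}
Let $A$ be a \ca{}.
We say that $\pi\in\Irr(A)$ is \emph{diffuse} if $\pi(A)$ contains no nonzero compact operator.
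A compact set $K\subseteq\Irr(A)$ is \emph{admissible} if every open set that contains the diffuse elements of $K$ contains $K$.
\end{dfn}

If $A$ is nowhere scattered, then every compact subset of $\Irr(A)$ is admissible.
We need one more source of admissible sets.

\begin{lma}
\label{prp:Admissible}
Let $A$ be a \ca{} without nonzero, finite-dimensional representations, and let $K\subseteq\Irr(A)$ be closed in $\Irr(\tA)$.
Then $K$ is admissible.
\end{lma}
\begin{proof}
The set $K$ is compact.
Let $V$ be open with $K\setminus V\neq\varnothing$.
Then $K\setminus V$ is the spectrum of a nonzero quotient of $\tA$, and therefore contains some $\pi$ such that $\pi(\tA)$ is simple.
The algebra $\pi(A)=\pi(\tA)$ is unital, simple and infinite-dimensional.
Thus, $\pi$ is diffuse.
\end{proof}

The following is a version of Glimm's lemma.

\begin{lma}
\label{prp:Frame}
Let $A$ be a \ca{}, let $a\in A_+$, let $\pi\in U(a)$ be diffuse, and let $N\geq1$.
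Then there are contractions $d,e\in\Her(a)_+$ and $v_1,\ldots,v_N\in\Her(a)$ with
\[
\pi(d)\neq0,\quad ed=d,\andSep v_i^*v_j=\delta_{ij}e\quad\text{for all } i,j.
\]
\end{lma}
\begin{proof}
The restriction of $\pi$ to $\Her(a)$ acts irreducibly on an infinite-dimensional space.
By Kadison's transitivity theorem and the projectivity of $C_0(0,1]\otimes M_N$ (see \cite[Theorem~10.2.1]{Lor97}), there is a \stHom{} $\varphi\colon C_0(0,1]\otimes M_N\to\Her(a)$ such that $\pi\circ\varphi$ contains the evaluation at $1$ as a subrepresentation.
Choose positive contractions $f,g\in C_0(0,1]$ with $fg=g$ and $g(1)=1$.
Using matrix units $e_{ij}$, set $v_i:=\varphi(f\otimes e_{i1})$, $e:=\varphi(f^2\otimes e_{11})$ and $d:=\varphi(g\otimes e_{11})$.
\end{proof}

It is essential in the next result that $L$ depends neither on $c$ nor on $\varepsilon$.

\begin{lma}
\label{prp:Local}
Let $A$ be a \ca{} of finite fullness rank, let $a\in A_+$, let $b\in\tA_+$ be full, and let $\pi\in U(a)$ be diffuse.
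Then $\pi$ has a compact neighborhood $L$ with the following property:
For every $c\in A$ and $\varepsilon>0$ there exists $x\in\overline{bAa}$ with
\[
\|x\|<\varepsilon,\andSep L\subseteq U\big(b(c+x)a\big).
\]
\end{lma}
\begin{proof}
Set $m:=\fr(A)$.
Since $b$ is full, there are $w_1,\ldots,w_n\in b\tA$ with $\sum_iw_i^*w_i=1$.
Apply Lemma~\ref{prp:Frame} for $N=nm$ to obtain $d$, $e$, and elements $v_{ij}$, which we index by $i=1,\ldots,n$ and $j=1,\ldots,m$.
Let $L\subseteq U(d)$ be a compact neighborhood of $\pi$.

Given $c\in A$ and $\varepsilon>0$, set
\[
y_j:=\sum_{i=1}^n w_i^*cv_{ij}\quad\text{for } j=1,\ldots,m.
\]
By Definition~\ref{dfn:fr}, there are $z_1,\ldots,z_m\in A$ with $\|z_j\|<\varepsilon/(nm)$ such that
\[
L\subseteq U\big((y_1+z_1)d,\ldots,(y_m+z_m)d\big).
\]

Set $x:=\sum_{i,j}w_iz_jv_{ij}^*$.
Then $x\in\overline{bAa}$ and $\|x\|<\varepsilon$.
For each $j$, we have
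\[
\sum_{i=1}^n w_i^*(c+x)v_{ij}d=y_jd+\sum_{i=1}^n w_i^*w_iz_jed=(y_j+z_j)d.
\]
A representation that vanishes on $b(c+x)a$ vanishes on the left-hand side for every~$j$, and therefore does not belong to $L$.
\end{proof}

\begin{prp}
\label{prp:Patch}
Let $A$ be a \ca{} of finite fullness rank, and let $K\subseteq\Irr(A)$ be admissible.
Let $\mathcal{P}$ be a set of pairs $(a,b)$, with $a\in A_+$ and with $b\in\tA_+$ full, such that every diffuse element of $K$ lies in $U(a)$ for some $(a,b)\in\mathcal{P}$.
Let $c\in A$ and $\varepsilon>0$.
\begin{enumerate}
\item
There are finitely many, not necessarily distinct pairs $(a_i,b_i)\in\mathcal{P}$ and elements $x_i\in\overline{b_iAa_i}$ such that $c':=c+\sum_ix_i$ satisfies
\[
\|c'-c\|<\varepsilon,\andSep K\subseteq\bigcup_iU(b_ic'a_i).
\]
\item
If $ab=0$ for all $(a,b)\in\mathcal{P}$, then the same holds with $c':=c+\sum_i(x_i+x_i^*)$.
\end{enumerate}
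\end{prp}
\begin{proof}
For every diffuse $\pi\in K$, choose a pair $(a,b)\in\mathcal{P}$ with $\pi\in U(a)$ and a neighborhood as in Lemma~\ref{prp:Local}.
The interiors of these neighborhoods cover $K$, since $K$ is admissible.
Thus, $K$ is covered by finitely many of them, say $L_1,\ldots,L_r$, belonging to pairs $(a_1,b_1),\ldots,(a_r,b_r)$.

To prove~(1), set $c_0:=c$.
Using Lemma~\ref{prp:Local}, we successively choose $x_i\in\overline{b_iAa_i}$ such that $c_i:=c_{i-1}+x_i$ satisfies $L_i\subseteq U(b_ic_ia_i)$.
Since the sets $L_j$ are compact, we can take $x_i$ so small that $\|c_i-c\|<\varepsilon$ and $L_j\subseteq U(b_jc_ia_j)$ for all $j<i$.
Then $c':=c_r$ is as required.

For~(2), we proceed in the same way with $c_i:=c_{i-1}+x_i+x_i^*$.
This is possible because $b_ix_i^*=0$, so that $b_ic_ia_i=b_i(c_{i-1}+x_i)a_i$.
\end{proof}

\begin{cor}
\label{prp:FullDense}
Let $A$ be a unital \ca{} of finite fullness rank without nonzero, finite-dimensional representations, and let $a\in A_+$ be full.
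Then the elements $y\in A$ such that $ya$ is full are dense in $A$.
\end{cor}
\begin{proof}
By Lemma~\ref{prp:Admissible}, we can apply Proposition~\ref{prp:Patch}(1) for $K=\Irr(A)$ and $\mathcal{P}=\{(a,1)\}$.
\end{proof}

\section{Full nilpotent elements}
\label{sec:Nilpotent}

In this section, we prove our main result, Theorem~\ref{prp:Main}.
In order to treat the unital and the hereditary form of the Global Glimm Problem together, we consider the following condition on a \ca{} $A$:
\begin{itemize}
\item[($*$)]
$A$ has finite fullness rank, and $A$ is either nowhere scattered, or unital without nonzero, finite-dimensional representations.
\end{itemize}
In both cases, $A$ has no nonzero, finite-dimensional representations, and every compact subset of $\Irr(A)$ is contained in an admissible one.

\begin{pgr}
\label{pgr:sp}
Let $b\in\tA_+$ be full, and set $B:=\overline{bAb}$.
For $\pi\in\Irr(\tA)$, the closure $H_\pi^b$ of the range of $\pi(b)$ is nonzero and invariant under $\pi(B)$.
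Given a self-adjoint $h\in B$, we let $\spec_\pi(h)$ denote the spectrum of the restriction of $\pi(h)$ to $H_\pi^b$.

For a continuous function $g\colon\RR\to[0,\infty)$, the element $g(h)bg(h)$ belongs to $\overline{b\tA b}$, and
\[
U\big(g(h)bg(h)\big)=\big\{\pi\in\Irr(\tA): g\text{ is not identically zero on }\spec_\pi(h)\big\}.
\]
If $y\in B$ is nilpotent, then $\pi(y)$ has nonzero kernel in $H_\pi^b$, and so $0\in\spec_\pi(y^*y)$ for all $\pi$.
In this case, $(\delta-y^*y)_+\,b\,(\delta-y^*y)_+$ is full for every $\delta>0$.
\end{pgr}

\begin{prp}
\label{prp:Nilpotent}
Let $A$ be a \ca{} satisfying~{\rm($*$)}, let $b\in\tA_+$ be full, and let $K\subseteq\Irr(A)$ be compact.
Then there exists a nilpotent element $y\in\overline{bAb}$ with $K\subseteq U(y)$.
\end{prp}
\begin{proof}
We may assume that $K$ is admissible, and we use the notation from Paragraph~\ref{pgr:sp}.
No element of $\Irr(A)$ vanishes on $B$.
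We can therefore choose $h_0\in B_+$ with $\|\pi(h_0)\|\geq3$ for all $\pi\in K$.

\smallskip
\emph{Step 1: We find a self-adjoint $h\in B$ with $\|h-h_0\|<1$ such that $\spec_\rho(h)\neq\{\lambda\}$ for all $\rho\in\Irr(\tA)$ and all $\lambda\geq2$.}

Set
\[
S:=\big\{\rho\in\Irr(\tA):\spec_\rho(h_0)\subseteq[1,\infty)\big\}.
\]
This is the complement of $U((1-h_0)_+b(1-h_0)_+)$, and it is contained in $U(h_0)\subseteq\Irr(A)$.
By Lemma~\ref{prp:Admissible}, $S$ is admissible.

Let $\pi\in S$ be diffuse.
Lemma~\ref{prp:Frame}, applied for $h_0$ and $N=2$, shows that $\pi$ is nonzero on the square-zero element $v_2v_1^*\in B$.
Let $z$ be a multiple of this element with $\|\pi(z)\|>1$, and set
\[
a_\pi:=(z^*z-1)_+,\andSep b_\pi:=(1-z^*z)_+\,b\,(1-z^*z)_+.
\]
Then $\pi\in U(a_\pi)$ and $a_\pi b_\pi=0$, and $b_\pi$ is full by Paragraph~\ref{pgr:sp}.
Note that $\overline{b_\pi Aa_\pi}\subseteq B$.
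Applying Proposition~\ref{prp:Patch}(2) for $S$, for these pairs and for $c=h_0$, we obtain a self-adjoint $h\in B$ with $\|h-h_0\|<1$ such that each $\rho\in S$ is nonzero on some $b_\pi ha_\pi$.

Assume that $\spec_\rho(h)=\{\lambda\}$ with $\lambda\geq2$.
Since $\|h-h_0\|<1$, we get $\rho\in S$.
On the other hand, $\rho(b_\pi ha_\pi)=\lambda\rho(b_\pi a_\pi)=0$ for every $\pi$, which is a contradiction.

\smallskip
\emph{Step 2: We find a self-adjoint element that is nonzero on $K$ and off-diagonal with respect to $h$.}

Let $\pi\in K$ be diffuse, and set $\lambda:=\max\spec_\pi(h)$.
Then $\lambda\geq2$.
By Step~1, the element $|h-\lambda|\,b\,|h-\lambda|$ is full.
Since the full elements form an open subset of $\tA$, there is $\gamma\in(0,1)$ such that
\[
b_\pi':=\big(|h-\lambda|-2\gamma\big)_+\,b\,\big(|h-\lambda|-2\gamma\big)_+
\]
is full.
The element $a_\pi':=(\gamma-|h-\lambda|)_+$ belongs to $B$, is orthogonal to $b_\pi'$, and satisfies $\pi(a_\pi')\neq0$.

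We apply Proposition~\ref{prp:Patch}(2) for $K$, for the pairs $(a_\pi',b_\pi')$ and for $c=0$.
Let $P$ denote the spectral measure of $h$ in $\tA^{**}$.
We obtain $x_1,\ldots,x_r\in B$, and numbers $\lambda_i\in\RR$ and $\gamma_i>0$, such that
\[
K\subseteq U\Big(\sum_i(x_i+x_i^*)\Big),
\]
and such that
\[
x_i=P\big(\RR\setminus[\lambda_i-2\gamma_i,\lambda_i+2\gamma_i]\big)\,x_i\,P\big([\lambda_i-\gamma_i,\lambda_i+\gamma_i]\big).
\]

\smallskip
\emph{Step 3: We pass to the triangular part.}

Choose continuous functions $p_i\colon\RR\to[0,1]$ that vanish on $(-\infty,\lambda_i]$ and take the value $1$ on $[\lambda_i+2\gamma_i,\infty)$.
Set
\[
y:=\sum_{i=1}^r\Big(p_i(h)x_i+x_i^*\big(1-p_i(h)\big)\Big)\in B.
\]
Then $y+y^*=\sum_i(x_i+x_i^*)$, and hence $K\subseteq U(y)$.

The element $p_i(h)x_i$ has right support below $P((-\infty,\lambda_i+\gamma_i])$ and left support below $P([\lambda_i+2\gamma_i,\infty))$.
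Similarly, $x_i^*(1-p_i(h))$ has right support below $P((-\infty,\lambda_i-2\gamma_i])$ and left support below $P([\lambda_i-\gamma_i,\infty))$.
With $\gamma:=\min_i\gamma_i$, it follows that
\[
y\,P\big([s,\infty)\big)=P\big([s+\gamma,\infty)\big)\,y\,P\big([s,\infty)\big)
\]
for all $s\in\RR$.
Thus, $y^N=0$ as soon as $N\gamma>2\|h\|$.
\end{proof}

\begin{cor}
\label{prp:Split}
Let $A$ be a \ca{} satisfying~{\rm($*$)}, let $b\in\tA_+$ be full, and let $K\subseteq\Irr(A)$ be compact.
Then there are orthogonal, positive elements $t\in\overline{bAb}$ and $b_1\in\overline{b\tA b}$ such that $K\subseteq U(t)$ and such that $b_1$ is full.
\end{cor}
\begin{proof}
Let $y$ be as in Proposition~\ref{prp:Nilpotent}.
For sufficiently small $\delta>0$, take $t:=(y^*y-\delta)_+$ and $b_1:=(\delta-y^*y)_+\,b\,(\delta-y^*y)_+$.
\end{proof}

\begin{thm}
\label{prp:Main}
Let $A$ be a \ca{} satisfying~{\rm($*$)}, let $b\in\tA_+$ be full, let $K\subseteq\Irr(A)$ be compact, and let $k\geq2$.
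Then there exists $d\in A_+$ with
\[
K\subseteq U(d),\andSep k[d]\leq[b].
\]
Further, there is a \stHom{} $\varphi\colon C_0(0,1]\otimes M_k\to\overline{bAb}$ such that $\pi\circ\varphi\neq0$ for all $\pi\in K$.
\end{thm}
\begin{proof}
We may assume that $K$ is admissible.
By induction on $k\geq0$, we find $d\in A_+$ and a full element $b'\in\tA_+$ such that
\[
K\subseteq U(d),\andSep k[d]+[b']\leq[b]\quad\text{in }\Cu(\tA).
\]
For $k=0$, take $b':=b$ and any $d\in A_+$ with $K\subseteq U(d)$.

Assume that $d$ and $b'$ have been found for $k$.
After replacing $d$ by a cut-down, we may assume that $U(d)$ is contained in a compact subset of $\Irr(A)$.
Applying Corollary~\ref{prp:Split} for $b'$ and this compact set, we get $t\in A_+$ and a full $b_1\in\tA_+$ with
\[
U(d)\subseteq U(t),\andSep [t]+[b_1]\leq[b'].
\]

By Proposition~\ref{prp:Patch}(1) for $\mathcal{P}=\{(d,b_1)\}$ and $c=0$, there is $x\in\overline{b_1Ad}$ with $K\subseteq U(x)$.
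Then $[x^*x]\leq[d]$ and $[x^*x]\leq[b_1]$.
Choose $\delta>0$ such that $d':=(x^*x-\delta)_+$ satisfies $K\subseteq U(d')$.
By~\eqref{eq:O5}, there is $z\in\Cu(\tA)$ such that
\[
[d']+z\leq[b_1]\leq[x^*x]+z.
\]
Since $b_1$ is full and $U(x)\subseteq U(d)\subseteq U(t)$, the class $z+[t]$ is full.
Further,
\[
(k+1)[d']+z+[t]\leq k[d]+[b_1]+[t]\leq k[d]+[b']\leq[b].
\]
As $\Irr(\tA)$ is compact, some cut-down of a representative of $z+[t]$ is still full.
Using that $z+[t]\leq[1]$, this cut-down is equivalent to an element $b''\in\tA_+$.
Then $d'$ and $b''$ have the desired properties for $k+1$, which finishes the induction.

For the last statement, choose $\delta>0$ with $K\subseteq U((d-\delta)_+)$.
Since $k[d]\leq[b]$, there are $v_1,\ldots,v_k\in\overline{b\tA}$ with $v_i^*v_j=\delta_{ij}(d-\delta)_+$.
These elements lie in $A$, and after rescaling they are contractions.
Let $\iota\in C_0(0,1]$ be the identity function.
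Then $\varphi(\iota\otimes e_{ij}):=v_iv_j^*$ defines the required \stHom{}.
\end{proof}

\begin{cor}
\label{prp:Unital}
Let $A$ be a unital \ca{} without nonzero, finite-dimensional representations.
Assume one of the following:
\begin{enumerate}
\item
$A$ has finite real rank (for example, finite stable rank).
\item
$A$ has finite radius of comparison and no nonzero, properly infinite quotient.
\end{enumerate}
Then for every full $b\in A_+$ and every $k\geq2$ there is a \stHom{} $C_0(0,1]\otimes M_k\to\Her(b)$ whose image is full in $A$.
In particular, $\Her(b)$ contains a square-zero element that is full in $A$.
\end{cor}
\begin{proof}
By Propositions~\ref{prp:Bounds} and~\ref{prp:rc}, we can apply Theorem~\ref{prp:Main} for $K=\Irr(A)$.
The element $\varphi(\iota\otimes e_{12})$ is full and has square zero.
\end{proof}

\begin{rmk}
The algebras in Corollary~\ref{prp:Unital} contain full positive elements whose rank at every tracial state is at most $1/k$.
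By \cite[Theorem~2.3, Remark~2.4]{Thi26}, it follows that every strictly positive, continuous, affine function on the tracial state space is a uniform limit of ranks of operators.
\end{rmk}

For stable rank one, the existence of a full image of $C_0(0,1]\otimes M_k$ only requires the absence of representations of dimension less than $k$;
see \cite{AntPerRobThi22}.
Our proof gives no bound of this kind.

\begin{qst}
Given $m$ and $k$, is there $N$ such that every unital \ca{} of real rank at most $m$ without nonzero representations of dimension less than $N$ contains a full image of $C_0(0,1]\otimes M_k$?
\end{qst}

\section{Soft elements and the Global Glimm Property}

In this section, we use soft elements to bound the fullness rank;
see Proposition~\ref{prp:TwoBlocks}.
Together with Theorem~\ref{prp:Main}, this leads to the characterization of the Global Glimm Property in Theorem~\ref{prp:CharGlimm}.

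\begin{pgr}
\label{pgr:Soft}
Following \cite{ThiVil24Soft}, a \ca{} is \emph{soft} if it has no nonzero, unital quotient, and $a\in A_+$ is \emph{soft} if $\Her(a)$ is.
Equivalently, every nonzero image of $a$ in a quotient has $0$ as a limit point of its spectrum;
see \cite[Proposition~3.6]{ThiVil24Soft}.
The algebra $A$ has an \emph{abundance of soft elements} if for all $a\in A_+$ and $\varepsilon>0$ there is a soft $g\in\Her(a)_+$ with $U((a-\varepsilon)_+)\subseteq U(g)$.
This property passes to hereditary subalgebras and quotients, and it implies nowhere scatteredness by \cite[Proposition~7.4]{ThiVil24Soft}.

By \cite[Theorem~7.14]{ThiVil24Soft}, $A$ has the Global Glimm Property if and only if it has an abundance of soft elements and $\Cu(A)$ is \emph{ideal-filtered}.
The latter means that, whenever $v'\ll v\ll\infty x,\infty y$ in $\Cu(A)$, there is $z$ with $z\ll x,y$ and $v'\ll\infty z$.
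\end{pgr}

\begin{dfn}
\label{dfn:Filtered}
Let $n\geq1$.
We say that a \ca{} $A$ is \emph{$n$-filtered} if for all $a,b\in A_+$ and every compact set $K\subseteq U(a)\cap U(b)$ there exist $x_1,\ldots,x_n\in\overline{bAa}$ with $K\subseteq U(x_1,\ldots,x_n)$.
\end{dfn}

This property passes to hereditary subalgebras and to quotients, since their spectra are open and closed subsets of $\Irr(A)$, respectively.

\begin{lma}
\label{prp:OneFiltered}
If $\Cu(A)$ is ideal-filtered, then $A$ is $1$-filtered.
\end{lma}
\begin{proof}
Let $K\subseteq U(a)\cap U(b)$ be compact.
Choose $p\in A_+$ and $\delta>0$ with $U(p)\subseteq U(a)\cap U(b)$ and $K\subseteq U((p-2\delta)_+)$.
Ideal-filteredness, applied for
\[
[(p-2\delta)_+]\ll[(p-\delta)_+]\ll\infty[a],\infty[b],
\]
gives $q\in(A\otimes\KK)_+$ with $[q]\leq[a],[b]$ that vanishes nowhere on $K$.
The same holds for a cut-down $q'$ of $q$.
Write $q'=r^*r=s^*s$ with $rr^*\in\Her(a)$ and $ss^*\in\Her(b)$.
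Then $x:=sr^*$ belongs to $\overline{bAa}$ and satisfies $s^*xr=(q')^2$.
Hence, $K\subseteq U(x)$.
\end{proof}

The next lemma says that a tuple cannot cancel a perturbation that lives in its approximate cokernel.

\begin{lma}
\label{prp:Cokernel}
Let $A$ be $n$-filtered, let $d,e\in A_+$ satisfy $de=d$, let $y_1,\ldots,y_n\in A$, and let $\eta>0$.
Set
\[
R:=\sum_{j=1}^n y_je^2y_j^*,\andSep s:=(\eta^2-R)_+\in\tA.
\]
Let $g\in\overline{sAs}$ be positive, and let $L\subseteq U(g)\cap U(d)$ be compact.
Then there are $x_1,\ldots,x_n\in\overline{gAd}$ with $\|x_j\|\leq2\eta$ such that
\[
L\subseteq U\big((y_1+x_1)e,\ldots,(y_n+x_n)e\big).
\]
\end{lma}
\begin{proof}
There are $z_1,\ldots,z_n\in\overline{gAd}$ and $\delta>0$ with $\max_j\|\pi(z_j)\|\geq\delta$ for all $\pi\in L$.
Set $x_j:=2\eta\,z_j\max(\delta,|z_j|)^{-1}$.
Then $x_j\in\overline{gAd}$ and $\|x_j\|\leq2\eta$, and $x_je=x_j$.

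Given $\pi\in L$, choose $j$ with $\|\pi(x_j)\|=2\eta$, and let $E$ be the support projection of $\pi(s)$.
Then $E\pi(x_j)=\pi(x_j)$, while $\|E\pi(y_je)\|^2\leq\|E\pi(R)E\|\leq\eta^2$.
Thus, $\pi(y_je+x_j)\neq0$.
\end{proof}

\begin{lma}
\label{prp:UnitalSoft}
Let $A$ be a unital, $n$-filtered \ca{} with an abundance of soft elements, and let $a\in A_+$ be full.
Then the tuples $(y_1,\ldots,y_n)$ with $U(y_1a,\ldots,y_na)=\Irr(A)$ are dense in $A^n$.
\end{lma}
\begin{proof}
Choose positive $d,e\in C^*(a)$ such that $d$ is full and $de=d$.
Given $y_1,\ldots,y_n\in A$ and $\eta>0$, define $R$ and $s$ as in Lemma~\ref{prp:Cokernel}.
The set
\[
L:=\big\{\pi:\|\pi(s)\|\geq\eta^2\big\}=\big\{\pi:\pi(R)\text{ is not invertible}\big\}
\]
is compact.
By assumption, there is a soft $g\in\Her(s)_+$ with $L\subseteq U(g)$.
Let $x_1,\ldots,x_n$ be as in Lemma~\ref{prp:Cokernel}.

Assume that some $\pi\in\Irr(A)$ vanishes on $(y_j+x_j)a$ for all $j$.
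Then $\pi(y_je)=-\pi(x_j)$ for all $j$, and $\pi\notin L$.
Thus, $\pi(R)=\sum_j\pi(x_jx_j^*)$ is an invertible element of $\pi(A)$ that belongs to $\Her(\pi(g))$.
It follows that $\pi(g)$ is invertible, which contradicts the softness of $g$.
\end{proof}

\begin{prp}
\label{prp:TwoBlocks}
Let $A$ be a nowhere scattered, $n$-filtered \ca{}.
Assume that every nonzero, unital quotient of $A$ has finite fullness rank or an abundance of soft elements.
Then $\fr(A)\leq2n$.
In particular, this holds if $A$ is soft.
\end{prp}
\begin{proof}
Let $a\in A_+$, let $K\subseteq U(a)$ be compact, let $y_1,\ldots,y_{2n}\in A$, and let $\eta>0$.
Choose positive $d,e\in C^*(a)$ with $K\subseteq U(d)$ and $de=d$.
Define $R$ and $s$ as in Lemma~\ref{prp:Cokernel}, using only $y_1,\ldots,y_n$.
Let $I$ be the closed ideal of $A$ generated by $sAs$, and set $Q:=A/I$.

Assume first that $Q\neq\{0\}$.
Every $\pi\in\Irr(Q)$ satisfies $\pi(s)=0$, that is, $\pi(R)\geq\eta^2$.
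Hence, the image of $R$ in $Q$ has spectrum in $\{0\}\cup[\eta^2,\infty)$, and its support projection is a unit for $Q$.
Since $R$ lies in the ideal generated by $a$, the image of $a$ in $Q$ is full.
We apply Corollary~\ref{prp:FullDense} or Lemma~\ref{prp:UnitalSoft} in $Q$ and lift the resulting perturbation.
This gives $x_{n+1},\ldots,x_{2n}\in A$ of norm at most $2\eta$ such that the open set
\[
V:=U\big((y_{n+1}+x_{n+1})a,\ldots,(y_{2n}+x_{2n})a\big)
\]
contains $\Irr(Q)$.
If $Q=\{0\}$, then this holds with $x_{n+1}=\ldots=x_{2n}=0$.

The set $L:=K\setminus V$ is compact, and none of its elements vanishes on $sAs$.
Choose a positive $g\in\overline{sAs}$ with $L\subseteq U(g)$, and let $x_1,\ldots,x_n$ be as in Lemma~\ref{prp:Cokernel}.
Then the elements $(y_j+x_j)a$, for $j=1,\ldots,2n$, have no common zero in $L\cup V\supseteq K$.
\end{proof}

\begin{thm}
\label{prp:CharGlimm}
For a \ca{} $A$, the following are equivalent:
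\begin{enumerate}
\item
$A$ has the Global Glimm Property.
\item
$A$ is nowhere scattered, and $\fr(B)\leq2$ for every hereditary sub-\ca{} $B\subseteq A$.
\item
$A$ is nowhere scattered, and $\Her((a-\varepsilon)_+)$ has finite fullness rank for all $a\in A_+$ and $\varepsilon>0$.
\item
$A$ has an abundance of soft elements and is $n$-filtered for some $n$.
\end{enumerate}
\end{thm}
\begin{proof}
If~(4) holds, then $A$ is nowhere scattered, and Proposition~\ref{prp:TwoBlocks} gives $\fr(B)\leq2n$ for every hereditary sub-\ca{} $B$.
Thus, (4) implies~(3).
By Paragraph~\ref{pgr:Soft} and Lemma~\ref{prp:OneFiltered}, (1) implies~(4) with $n=1$, and hence also~(2).
Clearly, (2) implies~(3).

To see that~(3) implies~(1), let $a\in A_+$, $\varepsilon>0$ and $k\geq2$.
Set $a':=(a-\tfrac{\varepsilon}{2})_+$ and $B:=\Her(a')$.
Then $B$ satisfies~($*$).
Apply Theorem~\ref{prp:Main} for $B$, for $b=1$, and for the compact set of all $\pi\in\Irr(B)$ with $\|\pi(a')\|\geq\tfrac{\varepsilon}{2}$.
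We obtain a \stHom{} $C_0(0,1]\otimes M_k\to B\subseteq\Her(a)$ whose image generates a closed ideal containing $(a'-\tfrac{\varepsilon}{2})_+=(a-\varepsilon)_+$.
\end{proof}

Combining this with Proposition~\ref{prp:Bounds}, we get:

\begin{cor}
\label{prp:GlimmRR}
Let $A$ be a \ca{} such that $\Her((a-\varepsilon)_+)$ has finite real rank (for example, finite stable rank) for all $a\in A_+$ and $\varepsilon>0$.
Then $A$ has the Global Glimm Property if and only if it is nowhere scattered.
\end{cor}

\begin{rmk}
Real rank zero and stable rank one pass to hereditary subalgebras, so that Corollary~\ref{prp:GlimmRR} contains these two known cases.
At higher rank, it is appropriate to place the assumption on hereditary subalgebras.
Indeed, $\sr(A\otimes\KK)\leq2$ for every $A$ by \cite[Theorem~6.4]{Rie83}, while nowhere scatteredness and the Global Glimm Property are invariant under stabilization.
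Finite rank of the algebra alone is therefore no restriction for the hereditary form of the problem.
\end{rmk}

\begin{rmk}
The second part of \cite[Question~7.8]{ThiVil24Soft} asks if an abundance of soft elements implies the Global Glimm Property.
Theorem~\ref{prp:CharGlimm} gives a positive answer for all \ca{s} that are $n$-filtered for some $n$.
\end{rmk}

\section{Weakly purely infinite C*-algebras}

In this section, we show that soft elements in weakly purely infinite \ca{s} are properly infinite;
see Theorem~\ref{prp:SoftPropInf}.
We deduce the characterizations of stability and of pure infiniteness stated in Theorem~\ref{thmE}.

\begin{pgr}
\label{pgr:wpi}
A positive element $a$ is \emph{properly infinite} if $2[a]=[a]$, where we allow $a=0$.
A \ca{} $A$ is \emph{purely infinite} if and only if all its positive elements are properly infinite;
see \cite[Theorem~4.16]{KirRor00}.
It is \emph{weakly purely infinite} if there is $n$ such that $n[a]=\infty[a]$ for all $a\in A_+$;
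see \cite{KirRor02}.
Both properties pass to hereditary subalgebras and quotients.
Purely infinite algebras have the Global Glimm Property by \cite[Proposition~4.15]{KirRor02}, and hence an abundance of soft elements.
\end{pgr}

\begin{lma}
\label{prp:wpiFiltered}
Let $A$ be a \ca{} with $n[a]=\infty[a]$ for all $a\in A_+$.
Then $A$ is nowhere scattered and $n$-filtered.
\end{lma}
\begin{proof}
Since $2n[a]\leq n[a]$, the rank of $\pi(a)$ is zero or infinite for all $a\in A_+$ and $\pi\in\Irr(A)$.
Thus, $A$ is nowhere scattered.

Let $K\subseteq U(a)\cap U(b)$ be compact.
Choose $d\in\Her(a)_+$ in the closed ideal generated by $b$, and $\delta>0$, such that $K\subseteq U((d-\delta)_+)$.
Then $[d]\leq\infty[b]=n[b]$.
We get $x_1,\ldots,x_n\in\overline{bA}$ with $\sum_jx_j^*x_j=(d-\delta)_+$.
These elements lie in $\overline{bAa}$ and have no common zero in $K$.
\end{proof}

\begin{thm}
\label{prp:SoftPropInf}
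Let $A$ be a weakly purely infinite \ca{}, and let $a\in A_+$.
Assume that every nonzero, unital quotient of $\Her(a)$ has finite real rank or an abundance of soft elements.
Then $a$ is properly infinite.
In particular, every soft element of $A_+$ is properly infinite.
\end{thm}
\begin{proof}
Choose $n\geq2$ as in Paragraph~\ref{pgr:wpi}, and set $B:=\Her(a)$.
By Lemma~\ref{prp:wpiFiltered} and Propositions~\ref{prp:Bounds} and~\ref{prp:TwoBlocks}, $B$ satisfies~($*$).

Let $\varepsilon>0$.
By Theorem~\ref{prp:Main}, there is a \stHom{} $\varphi\colon C_0(0,1]\otimes M_n\to B$ such that $(a-\varepsilon)_+$ lies in the closed ideal generated by $d:=\varphi(\iota\otimes e_{11})$.
Then
\[
2[(a-\varepsilon)_+]\leq\infty[d]=n[d]\leq[a].
\]
Passing to the supremum over $\varepsilon$, we get $2[a]\leq[a]$.
\end{proof}

\begin{cor}
\label{prp:Stable}
A $\sigma$-unital, weakly purely infinite \ca{} is stable if and only if it is soft.
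\end{cor}
\begin{proof}
Stable \ca{s} are soft.
Conversely, let $A$ be $\sigma$-unital, weakly purely infinite and soft, and let $a\in A$ be strictly positive.
By \cite[Theorem~2.1, Proposition~2.2]{HjeRor98}, it suffices to approximate every $c\in A_+$ by elements $x^*x$ that are orthogonal to $xx^*$.
We may assume that $c\in\Her((a-\delta)_+)$ for some $\delta>0$.

Set $b:=a(\delta-a)_+$, which is orthogonal to $c$.
In every nonzero quotient of $A$, the spectrum of $a$ has $0$ as a limit point, and hence so does the spectrum of $b$.
Thus, $b$ is soft and generates $A$ as a closed ideal.
By Theorem~\ref{prp:SoftPropInf}, we have $[c]\leq\infty[b]=[b]$.
For every $\varepsilon>0$, we therefore find $x$ with $x^*x=(c-\varepsilon)_+$ and $xx^*\in\Her(b)$.
\end{proof}

\begin{cor}
\label{prp:CharPI}
For a weakly purely infinite \ca{} $A$, the following are equivalent:
\begin{enumerate}
\item
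$A$ is purely infinite.
\item
$A$ has an abundance of soft elements.
\item
For every closed ideal $I\subseteq A$ and every projection $p\in A/I$, the corner $p(A/I)p$ is purely infinite.
\item
Every corner as in~{\rm(3)} has finite real rank or an abundance of soft elements.
\end{enumerate}
In particular, $A$ is purely infinite if no quotient of $A$ contains a nonzero projection.
\end{cor}
\begin{proof}
By Paragraphs~\ref{pgr:Soft} and~\ref{pgr:wpi}, (1) implies~(2) and~(3), and each of these implies~(4).
For $a\in A_+$, every unital quotient of $\Her(a)$ is isomorphic to a corner as in~(3).
Hence, (4) implies~(1) by Theorem~\ref{prp:SoftPropInf}.
\end{proof}

In \cite{OAI26a}, it is shown that purely infinite \ca{s} are strongly purely infinite, and that exact, weakly purely infinite \ca{s} are purely infinite.
In combination with Corollary~\ref{prp:CharPI}, the three notions of pure infiniteness agree for every \ca{} such that each corner $p(A/I)p$ is exact or has finite real rank.
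By Proposition~\ref{prp:TwoBlocks}, Theorem~\ref{prp:CharGlimm} and the proof of Theorem~\ref{prp:SoftPropInf}, the remaining case of \cite[Question~9.5]{KirRor02} is equivalent to the following:

\begin{qst}
\label{qst:PI}
Does every unital, weakly purely infinite \ca{} have finite fullness rank?
\end{qst}

\end{document}
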